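\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Absolute}{Absolute Gap Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\alg}[1]{\overline{#1}}

\title[No Absolute Bogomolov Bound]{No Absolute Bogomolov Bound for Curves \\
with Everywhere Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a number field, the essential minimum of the N\'eron--Tate height on a curve in its Jacobian has a
positive lower bound independent of the genus. We show that the analogous statement over function fields
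is false, even for curves with good reduction at every place. Over any base curve of genus at least $2$ in
characteristic zero, we construct such curves of unbounded genus $g$ whose essential minimum has order
$1/\log g$. They are the generic fibers of Kodaira fibrations of signature $O(g/\log g)$. If only the
Jacobian is required to have good reduction, we show that the order $1/g$ of the known lower bounds is
attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Question and Main Theorem}

Throughout, $k$ is an algebraically closed field of characteristic zero, $Y/k$ is a smooth proper
connected curve of genus $b$, and $K = k(Y)$. By a curve over $K$ we mean a smooth proper geometrically
connected curve $C$ of genus $g \geq 2$. It is \textbf{constant} if it becomes isomorphic over $\alg{K}$
to a curve defined over $k$. Let $\hat{h}$ be the N\'eron--Tate height on $\Jac(C)$, relative to $K$,
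attached to $\Theta + [-1]^*\Theta$. For a divisor $D$ of degree~$1$ on $C_{\alg{K}}$, put
\[
	a'(D) = \sup_{\substack{\Sigma \subset C(\alg{K}) \\ \Sigma \text{ finite}}} \
	\inf_{x \notin \Sigma} \hat{h}([x] - D),
	\qquad m(C) = \inf_D a'(D).
\]
We write $\xi$ for any divisor of degree~$1$ such that $(2g-2)\xi$ is canonical.

The Geometric Bogomolov Conjecture for curves says that $m(C) > 0$ unless $C$ is constant. Faber
\cite{Faber} proved an effective form of it for $g \leq 4$, and Cinkir \cite{Cinkir} did so for all $g$.
Their lower bounds decay with the genus. When $C$ has good reduction everywhere, the bound is the one
that comes from the work of Par\v{s}in, namely $m(C) \geq 3/(g-1)$. Over number fields there is no such
decay: Wilms \cite{Wilms} has recently obtained a positive lower bound that holds in all genera at once.
This suggests the following question.

\begin{Absolute}
Given $K$, is there a constant $c > 0$ such that $m(C) \geq c$ for every non-constant curve $C/K$, of any
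genus, with good reduction at every place?
\end{Absolute}

The answer is negative.

\begin{thm} \label{Thm: Imprecise}
If $Y$ has genus at least $2$, then there are non-constant curves $C/K$ of arbitrarily large genus $g$,
with good reduction at every place, such that
\[
	m(C) \asymp \frac{1}{\log g}.
\]
For arbitrary $Y$, the same holds with potentially good reduction in place of good reduction. The implied
constants depend only on $K$.
\end{thm}

The hypothesis in the first assertion is necessary, because a smooth proper family of curves over a base
of genus $0$ or $1$ is isotrivial.

\subsection{A More Precise Statement and Some History}

For a semistable family $f: X \to Y$, let $\omega_{X/Y}$ denote the relative dualizing sheaf.

\begin{thm} \label{Thm: Main}
Suppose $b \geq 2$. Let $n$ and $r$ be integers with $r$ even and $2 \leq r \leq n$, and put
$h = n(b-1)+1$. There is a smooth proper family $f: X \to Y$ of connected curves of genus $g$, where
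\[
	g = 1 + 4^h\left(2h - 2 + \frac{r}{2}\right), \qquad \omega_{X/Y}^2 = 3r(b-1)4^h.
\]
Its generic fiber $C$ is non-constant and satisfies
\begin{equation} \label{Eqn: Main}
	\frac{3r}{10n} \leq m(C) \leq a'(\xi) \leq \frac{g}{g-1} \cdot \frac{r}{2n}.
\end{equation}
When $r = 2$, we have
\begin{equation} \label{Eqn: Log}
	\frac{4(b-1)}{5\log g} \leq m(C) \leq a'(\xi) \leq \frac{4(b-1)}{\log g}.
\end{equation}
\end{thm}

Over $\CC$, a non-isotrivial smooth proper family of curves over a proper curve is called a
\textbf{Kodaira fibration}. The signature of its total space is $\sigma(X) = \omega_{X/Y}^2/3$, so the
theorem is also a statement about complex surfaces.

\begin{cor} \label{Cor: Signature}
Let $Y$ be a compact Riemann surface of genus $b \geq 2$.
\begin{enumerate}
	\item There are Kodaira fibrations $X \to Y$ of arbitrarily large fiber genus $g$ with
	\[
		\sigma(X) < \frac{4(b-1)g}{\log g}.
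	\]
	\item Every rational number in $(0, 2/5]$ equals $\sigma(X)/(g-1)$ for some Kodaira fibration over
	$Y$. If the base may vary, then every positive rational number occurs.
\end{enumerate}
\end{cor}

If we ask only that the Jacobian have good reduction, then we can match the order of the known lower
bound.

\begin{thm} \label{Thm: Jacobian}
There is a curve $Y$ of genus $6$ with the following property. For each $\ell \geq 1$, there is a
non-constant curve $C/k(Y)$ of genus $g = 4\ell^2 + 4$ whose Jacobian has good reduction everywhere,
whose minimal regular model has $\omega_{X/Y}^2 = 92$, and for which
\[
	\frac{1}{5g} \leq m(C) \leq a'(\xi) \leq \frac{46}{g-1}.
\]
\end{thm}

The lower bound $1/(5g)$ is not new. It holds for every non-constant curve whose Jacobian has good
reduction everywhere.

We next describe the earlier work that bears on these statements. For a non-constant semistable curve,
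let $\delta_0$ count the non-separating nodes in the fibers of the minimal regular model. For $i > 0$,
let $\delta_i$ count the nodes that separate a fiber into pieces of genus $i$ and $g-i$.

\begin{enumerate}
	\item (Par\v{s}in \cite{Parsin}, Zhang \cite{Zhang93}) If $C$ has good reduction everywhere, then
	$\omega_{X/Y}^2 \geq 12$, and hence
	\begin{equation} \label{Eqn: Parsin}
		m(C) \geq \frac{3}{g-1}.
	\end{equation}

	\item (Faber \cite{Faber} for $g \leq 4$, Cinkir \cite{Cinkir} in general) For semistable $C$,
	\begin{equation} \label{Eqn: Cinkir}
		m(C) \geq \frac{1}{2(2g+1)}\left( \frac{g-1}{27g}\,\delta_0
		+ \sum_{0 < i \leq g/2} \frac{2i(g-i)}{g}\,\delta_i \right).
	\end{equation}
	Both proofs rest on Zhang's work \cite{Zhang10}. The case $\delta_0 = 0$ is due to Moriwaki
	\cite{Moriwaki}.

	\item (Liu and Tan \cite{LiuTan}) Without assuming semistability, there is a positive lower bound for
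	$m(C)$ that depends only on $g$.

	\item (Wilms \cite{Wilms}) Over a number field $K$, every curve of genus at least $2$ satisfies
	$m(C) \geq \frac{13}{336}[K:\QQ]$. This bound comes from the archimedean places.

	\item (Penegini and Polizzi \cite{PP}) A single surface can carry infinitely many fibrations over an
	elliptic curve, with unbounded fiber genus. Such fibrations have bounded $\omega^2$, and we borrow
	this idea for Theorem~\ref{Thm: Jacobian}. It does not reach the smooth case, since a surface of
	general type has only finitely many fibrations over curves of genus at least $2$.

	\item (Kodaira \cite{Kodaira}, Atiyah \cite{Atiyah}, Par\v{s}in \cite{Parsin}) Kodaira fibrations can
	be built as branched covers of products of curves. The method was refined to obtain small base genus
	by Bryan and Donagi \cite{BD}, large slope by Catanese and Rollenske \cite{CR}, and small signature
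	by Lee, L\"onne and Rollenske \cite{LLR}. We are not aware of an earlier sequence of Kodaira
	fibrations for which $\sigma(X)/g$ was shown to tend to zero.
\end{enumerate}

Our results fall short of determining the true order of magnitude in the smooth case. The best lower
bound is still \eqref{Eqn: Parsin}, and we do not know whether Kodaira fibrations of bounded signature
have bounded fiber genus. Proposition~\ref{Prop: Limit} shows that a better choice of the auxiliary
cover in our construction cannot improve the order $1/\log g$.

\subsection{Idea of the Proof}

By Zhang's inequalities, $m(C)$ is comparable to $\omega_{X/Y}^2/g$ for a smooth family. We must
therefore make the genus grow faster than the self-intersection.

This is easy to do for \emph{pointed} curves. Let $Z \to Y$ be an \'etale cover with cyclic group $G$ of
order $n$. The quotient $S = (Z \times Z)/G$ is a twisted constant family over $Y$ with fiber $Z$. The
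graphs of the elements of $G$ descend to disjoint sections of $S$. Their self-intersection is $2-2b$ for
every $n$, while the genus of $Z$ grows linearly with $n$.

We then turn the marked points into branch points of a double cover. This requires a square root of the
branch divisor. Extracting it by a base change would multiply $\omega^2$ and leave the genus unchanged,
which would destroy the gain. Par\v{s}in's covering construction extracts it by an \'etale cover of the
fibers. That multiplies $\omega^2$ and $g-1$ by the same factor, so their ratio survives. The factor is
exponential in $n$, which is the source of the logarithm. Both ingredients are classical; our
contribution is to combine them in this way.

In \S\ref{Sec: Heights} we recall how heights are computed on a fibered surface. The pointed families are
built in \S\ref{Sec: Pointed}. In \S\ref{Sec: Main Proof} we prove Theorem~\ref{Thm: Main} and deduce
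Theorem~\ref{Thm: Imprecise} and Corollary~\ref{Cor: Signature}. Theorem~\ref{Thm: Jacobian} is proved in
\S\ref{Sec: Jacobian}.


\section{Heights and Intersection Numbers}
\label{Sec: Heights}

Let $C/K$ be a semistable curve with minimal regular model $f: X \to Y$, and let $\omega_a^2$ be the
self-intersection of its admissible dualizing sheaf.

\begin{thm}[Zhang, {\cite[Thms.~5.5 and 5.6]{Zhang93}}] \label{Thm: Zhang}
We have $\omega_a^2 \leq \omega_{X/Y}^2$, with equality if $f$ is smooth. Moreover,
\[
	\frac{\omega_a^2}{4(g-1)} \leq m(C) \leq a'(\xi) \leq \frac{\omega_a^2}{2(g-1)}.
\]
\end{thm}

In the smooth case we will exhibit the small points directly. If $x \in C(\alg{K})$ has closure
$\Gamma \subset X$, put
\[
	h_\omega(x) = \frac{\omega_{X/Y} \cdot \Gamma}{\deg(\Gamma / Y)}.
\]
The following formula is standard.

\begin{lem} \label{Lem: Height}
If $f$ is smooth, then for every $x \in C(\alg{K})$,
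\[
	\hat{h}([x] - \xi) = \frac{g}{g-1}\, h_\omega(x) - \frac{\omega_{X/Y}^2}{4(g-1)^2}.
\]
\end{lem}

\begin{proof}
A base change of degree $d$ multiplies both sides by $d$, so we may assume that $\Gamma$ is a section.
Write $\omega = \omega_{X/Y}$. All fibers are irreducible, so the height of a divisor of relative degree
zero is the negative of its self-intersection. Adjunction gives $\Gamma^2 = -\omega \cdot \Gamma$. Thus
\[
	\hat{h}([x]-\xi) = -\left(\Gamma - \frac{\omega}{2g-2}\right)^2
	= \omega \cdot \Gamma + \frac{\omega \cdot \Gamma}{g-1} - \frac{\omega^2}{4(g-1)^2}. \qedhere
\]
\end{proof}


\section{Pointed Families of Large Genus and Bounded Height}
\label{Sec: Pointed}

Assume $b \geq 2$ and fix $n \geq 2$. Choose a connected \'etale Galois cover $Z \to Y$ with cyclic group
$G$ of order $n$. Such a cover is obtained from a line bundle of exact order $n$ on $Y$. The genus of $Z$
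is $h = n(b-1)+1$. The diagonal action of $G$ on $Z \times Z$ is free, so
\[
	S = (Z \times Z)/G
\]
is a smooth projective surface. The two projections induce maps $u, v: S \to Y$. We regard $S$ as a
family over $Y$ by means of $u$. For $y \in Y(k)$ we write $V_y = v^{-1}(y)$.

\begin{lem} \label{Lem: Surface}
The maps $u$ and $v$ are smooth, and their closed fibers are isomorphic to $Z$. Each $V_y$ has degree $n$
over $Y$. The family $u$ has pairwise disjoint sections $P_\tau$, indexed by $\tau \in G$, and
\[
	\omega_{S/Y}^2 = \omega_{S/Y} \cdot V_y = 0, \qquad P_\tau \cdot V_y = 1, \qquad
	\omega_{S/Y} \cdot P_\tau = -P_\tau^2 = 2b-2.
\]
\end{lem}

\begin{proof}
After the \'etale base change $Z \to Y$, each of $u$ and $v$ becomes a projection $Z \times Z \to Z$.
This proves the first assertion. The map
\[
	(u,v): S \longrightarrow (Z \times Z)/(G \times G) = Y \times Y
\]
is \'etale of degree $n$. Hence $V_y$ has degree $n$ over $Y$, and $\omega_{S/Y} \cong v^*\omega_Y$. In
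particular, $\omega_{S/Y}$ is numerically equivalent to $(2b-2)V_y$, and $V_y^2 = 0$.

Since $G$ is abelian, the graph $\{(z, \tau z) : z \in Z\}$ is stable under the diagonal action. Let
$P_\tau$ be its quotient. Both $u$ and $v$ map $P_\tau$ isomorphically onto $Z/G = Y$, so $P_\tau$ is a
section of $u$ with $P_\tau \cdot V_y = 1$. Distinct graphs are disjoint because $G$ acts freely on $Z$,
and so their quotients are disjoint. Finally $\omega_{S/Y} \cdot P_\tau = 2b-2$, and adjunction gives
$P_\tau^2 = 2-2b$.
\end{proof}

Choose $r$ of these sections and call them $P_1, \ldots, P_r$. Define the $\QQ$-divisor class
\[
	\Lambda = \omega_{S/Y} + \frac{1}{2}(P_1 + \cdots + P_r).
\]
If $F$ is a fiber of $u$, then Lemma~\ref{Lem: Surface} gives
\begin{equation} \label{Eqn: Lambda}
	\Lambda \cdot F = 2h-2+\frac{r}{2}, \qquad \Lambda \cdot V_y = \frac{r}{2}, \qquad
	\Lambda^2 = r(2b-2) - \frac{r(2b-2)}{4} = \frac{3r(b-1)}{2}.
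\end{equation}
Only the first of these three numbers depends on $n$.


\section{The Proof of Theorem~\ref{Thm: Main}}
\label{Sec: Main Proof}

\subsection{From Marked Points to Branch Points}

The next proposition is a form of Par\v{s}in's construction \cite{Parsin}. We prove it in full because we
need to know that no extension of the base is required.

\begin{prop} \label{Prop: Cover}
Let $u: S \to Y$ be a smooth proper family of connected curves of genus $h \geq 2$. Let
$P_1, \ldots, P_r$ be pairwise disjoint sections, where $r \geq 2$ is even and $P_1^2$ is even. Then
there are a smooth proper family $f: X \to Y$ of connected curves and a finite $Y$-morphism
$\pi: X \to S$ of degree $2 \cdot 4^h$ such that $\omega_{X/Y}$ is numerically equivalent to
\[
	\pi^*\left(\omega_{S/Y} + \frac{1}{2}(P_1 + \cdots + P_r)\right).
\]
\end{prop}

\begin{proof}
Put $P = P_1 + \cdots + P_r$. Let $J = \Pic^0_{S/Y}$, which is an abelian scheme over $Y$, and let
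$j: S \to J$ be the Abel--Jacobi map that sends $P_1$ to the zero section. Define $T$ to be the fiber
product of $j$ with $[2]: J \to J$. It comes with maps
\[
	\rho: T \to S, \qquad j': T \to J, \qquad j \circ \rho = [2] \circ j'.
\]
The map $\rho$ is finite \'etale of degree $4^h$, so $t = u \circ \rho$ is smooth and proper. The
geometric fibers of $t$ are connected, because the fundamental group of a curve surjects onto that of its
Jacobian \cite[\S9]{Milne}.

We claim that $\rho^*\OO_S(P)$ is a square in $\Pic(T)$. The homomorphism
$j^*: \Pic^0_{J/Y} \to \Pic^0_{S/Y}$ is an isomorphism, since it is one on each fiber \cite[\S6]{Milne}.
The divisor $P - rP_1$ has relative degree zero. Hence there is a line bundle $N$ on $J$, algebraically
trivial on each fiber and trivial along the zero section, such that
\begin{equation} \label{Eqn: N}
	j^*N \cong \OO_S(P - rP_1) \otimes u^*A
\end{equation}
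for some line bundle $A$ on $Y$. Restrict \eqref{Eqn: N} to $P_1$. The left side becomes trivial and the
sections are disjoint, so
\[
	\deg A = (r-1)P_1^2.
\]
This is even and $\Pic^0(Y)(k)$ is divisible, so $A \cong A_0^{\otimes 2}$ for some $A_0$. Next, the
bundles $[2]^*N$ and $N^{\otimes 2}$ agree on every fiber and along the zero section, so they are
isomorphic. Pulling \eqref{Eqn: N} back to $T$ therefore gives
\begin{equation} \label{Eqn: Root}
	\rho^*\OO_S(P) \cong L^{\otimes 2}, \qquad
	L = j'^*N \otimes \rho^*\OO_S\left(\tfrac{r}{2}P_1\right) \otimes t^*A_0^{-1}.
\end{equation}
This proves the claim.

Let $\pi_1: X \to T$ be the double cover defined by \eqref{Eqn: Root}, branched along
$R = \rho^{-1}(P)$, and put $\pi = \rho \circ \pi_1$. Away from $R$ the map $\pi_1$ is \'etale. The
divisor $R$ is \'etale over $Y$, so a local equation $z$ of $R$ is a relative coordinate for $T/Y$ along
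$R$. There the cover has equation $w^2 = z$, and $w$ is a relative coordinate for $X/Y$. Thus $X \to Y$
is smooth. Each geometric fiber is a double cover of a connected curve with nonempty branch locus, so it
is connected. Finally,
\[
	\omega_{X/Y} \cong \pi_1^*\left(\omega_{T/Y} \otimes L\right), \qquad
	\omega_{T/Y} \cong \rho^*\omega_{S/Y},
\]
and the last assertion follows from \eqref{Eqn: Root}.
\end{proof}

\subsection{Invariants and Small Points}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Apply Proposition~\ref{Prop: Cover} to the pointed family of \S\ref{Sec: Pointed}. This is allowed
because $P_1^2 = 2-2b$. Since $\omega_{X/Y}$ is numerically equivalent to $\pi^*\Lambda$, equation
\eqref{Eqn: Lambda} gives
\[
	2g-2 = 2 \cdot 4^h\left(2h-2+\frac{r}{2}\right), \qquad \omega_{X/Y}^2 = 3r(b-1)4^h.
\]
If $C$ were constant, then by uniqueness of the minimal regular model $X$ would become a product after a
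finite base change. That would force $\omega_{X/Y}^2 = 0$. So $C$ is non-constant.

For the lower bound in \eqref{Eqn: Main}, we use Theorem~\ref{Thm: Zhang} and $r \leq n(b-1)$:
\[
	m(C) \geq \frac{\omega_{X/Y}^2}{4(g-1)} = \frac{3r(b-1)}{8n(b-1) + 2r} \geq \frac{3r}{10n}.
\]

For the upper bound, take $y \in Y(k)$ and choose an irreducible curve $\Gamma_y \subset X$ that maps
onto $V_y$, say with degree $d$. Then $\Gamma_y$ has degree $dn$ over $Y$, so it is the closure of a
point $x_y \in C(\alg{K})$. By the projection formula and \eqref{Eqn: Lambda},
\[
	h_\omega(x_y) = \frac{d\,(\Lambda \cdot V_y)}{dn} = \frac{r}{2n}.
\]
Lemma~\ref{Lem: Height} now shows that $\hat{h}([x_y] - \xi) < \frac{g}{g-1} \cdot \frac{r}{2n}$. The
points $x_y$ are distinct, and there are infinitely many of them. This proves \eqref{Eqn: Main}.

Now take $r = 2$, so that $g = 1 + (2h-1)4^h$. Since $h \geq 3$, we have $g \geq 321$ and
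$4^h < g \leq 8^h$. Also $n(b-1) < h \leq \frac{3}{2}n(b-1)$. It follows that
\begin{equation} \label{Eqn: Log g}
	\frac{4}{3}\, n(b-1) < \log g < \frac{13}{4}\, n(b-1).
\end{equation}
Inserting this into \eqref{Eqn: Main} gives \eqref{Eqn: Log}, because
$\frac{3}{5} \cdot \frac{4}{3} = \frac{4}{5}$ and $\frac{321}{320} \cdot \frac{13}{4} < 4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: Signature}]
For a smooth family we have
\[
	c_1^2(X) = \omega_{X/Y}^2 + 8(g-1)(b-1), \qquad c_2(X) = 4(g-1)(b-1).
\]
The signature theorem gives $\sigma(X) = (c_1^2 - 2c_2)/3 = \omega_{X/Y}^2/3$. For the families of
Theorem~\ref{Thm: Main}, we obtain
\begin{equation} \label{Eqn: Ratio}
	\frac{\sigma(X)}{g-1} = \frac{2(b-1)s}{4(b-1)+s}, \qquad s = \frac{r}{n}.
\end{equation}
When $r = 2$ this is less than $1/n$, and \eqref{Eqn: Log g} proves (1).

Every rational $s \in (0,1]$ can be written as $r/n$ with $r$ even. The right side of \eqref{Eqn: Ratio}
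is an increasing fractional linear function of $s$ with rational coefficients. It vanishes at $s = 0$ and
is at least $2/5$ at $s = 1$. So it takes every rational value in $(0, 2/5]$. A base change of degree $d$
multiplies $\sigma(X)$ by $d$ and preserves $g$, which completes the proof of (2).
\end{proof}

Table~\ref{Table: Data} lists the first few examples.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|}
	\hline
	$n$ & $g$ & $\sigma(X)$ & $\omega_{X/Y}^2 / (4g-4)$ \\
	\hline \hline
	$2$ & $321$ & $128$ & $3/10$ \\ \hline
	$3$ & $1793$ & $512$ & $3/14$ \\ \hline
	$4$ & $9217$ & $2048$ & $3/18$ \\ \hline
	$5$ & $45057$ & $8192$ & $3/22$ \\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{The families of Theorem~\ref{Thm: Main} with $b = r = 2$. The last column is Zhang's lower bound
for $m(C)$. The upper bound is $g/(n(g-1))$.}
\label{Table: Data}
\end{table}

\subsection{Descent to an Arbitrary Function Field}

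\begin{proof}[Proof of Theorem~\ref{Thm: Imprecise}]
The first assertion is \eqref{Eqn: Log}. For the second, it suffices to treat a rational function field
$K_0$. Indeed, every $K$ is a finite extension of such a field, extension of scalars multiplies heights
by $[K:K_0]$, and it preserves potentially good reduction.

Take a curve $Y$ of genus $2$, with hyperelliptic map $Y \to \PP^1$, and let $K_0 = k(\PP^1)$. Let $n$ be
even, and let $Z$ and $G$ be as in \S\ref{Sec: Pointed}. The hyperelliptic involution acts by $-1$ on the
abelianized fundamental group of $Y$, so it lifts to $Z$. Thus $Z \to \PP^1$ is Galois, with a group
$\widetilde{G}$ that contains $G$ as a normal subgroup. The unique element $\tau \in G$ of order $2$ is
therefore central in $\widetilde{G}$.

The diagonal action of $\widetilde{G}$ on $Z \times Z$ is a descent datum for the constant curve
$Z_{k(Z)}$ along $k(Z)/K_0$. It defines a curve $C_0/K_0$. The graphs of $1$ and $\tau$ are stable under
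this action, so they define two $K_0$-rational points of $C_0$. Over $k(Y)$, this two-pointed curve is
the generic fiber of $S$ with two of the sections of Lemma~\ref{Lem: Surface}.

Carry out the proof of Proposition~\ref{Prop: Cover} for this two-pointed curve over the field $K_0$. The
objects $J$, $j$, $T$, $N$ and $L$ are defined over $K_0$, and the bundle $A$ does not appear. The
isomorphism in \eqref{Eqn: Root} is unique up to a scalar, and the resulting double cover does not depend
on that scalar after passing to $\alg{K}_0$. We obtain a curve $C'/K_0$ that is isomorphic over
$\alg{K}_0$ to the curve $C/k(Y)$ of Theorem~\ref{Thm: Main} with $r = 2$. Hence $C'$ is non-constant,
has potentially good reduction everywhere, and satisfies $m(C') = m(C)/2$. Now apply \eqref{Eqn: Log}.
\end{proof}

\subsection{The Limit of the Construction}

One might hope to replace the cover $T \to S$ by one of much smaller degree, and so obtain a faster decay
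in terms of $g$. The next result rules this out. It is not used elsewhere.

\begin{prop} \label{Prop: Limit}
Let $k = \CC$, and let $S$ and $P_1, \ldots, P_r$ be as in \S\ref{Sec: Pointed}. Suppose that
$P_1 + \cdots + P_r$ becomes divisible by $2$ in the Picard group of a connected \'etale cover
$T \to S$ of degree $d$. Then $d \geq 2^{(b-1)n/r}$.
\end{prop}

\begin{proof}
Let $\tau_1, \ldots, \tau_r \in G$ correspond to the sections, and let $a = \tau_1 + \cdots + \tau_r$ act
on $H = H_1(Z, \FF_2)$. A component of $T \times_S (Z \times Z)$ corresponds to a subgroup of index at
most $d$ in $\pi_1(Z) \times \pi_1(Z)$. Its intersections $\Pi_1, \Pi_2$ with the two factors have index
at most $d$ in $\pi_1(Z)$. Their images in $H$ therefore have codimension at most $\log_2 d$.

For loops $\alpha \in \Pi_1$ and $\beta \in \Pi_2$, the torus $\alpha \times \beta$ lifts to the chosen
component. So it has even intersection number with the sum of the graphs of the $\tau_i$. Modulo $2$,
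this number is the intersection pairing $\langle a\alpha, \beta \rangle$ on $H$. As that pairing is
nondegenerate, the rank of $a$ on $H$ is at most $2\log_2 d$.

On the other hand, the cyclic cover $Z \to Y$ is defined by intersection modulo $n$ with a non-separating
simple closed curve. The complement of this curve contains a subsurface of genus $b-1$ with one boundary
circle, which lifts to $n$ disjoint copies. So $H$ contains the module $\FF_2[G]^{2b-2}$. The ideal
$a\FF_2[G]$ has a basis of translates of $a$. The supports of these translates have size $r$ and must
cover $G$, so the ideal has dimension at least $n/r$. Thus $(2b-2)n/r \leq 2\log_2 d$.
\end{proof}


\section{The Proof of Theorem~\ref{Thm: Jacobian}}
\label{Sec: Jacobian}

\subsection{Pencils with Cuspidal Fibers}

Let $E/k$ be an elliptic curve and let $p \in E(k)$ have order $2$. Choose a divisor $D$ of degree zero
and a rational function $\psi$ on $E$ with divisor $[p] - [0] - 6D$. Let
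\[
	\pi_2: C_2 \to E, \qquad \pi_3: C_3 \to E, \qquad Y \to E
\]
be the covers obtained by adjoining a square root, a cube root and a sixth root of $\psi$. Each is
totally ramified over $0$ and $p$ and unramified elsewhere. Their genera are $2$, $3$ and $6$.

Put $W = C_2 \times C_3$. For $\ell \geq 1$, define
\[
	\phi: W \to E, \qquad \phi(x_2, x_3) = \ell\,\pi_2(x_2) + \pi_3(x_3).
\]
Since $\omega_E$ is trivial, we have $\omega_{W/E}^2 = \omega_W^2 = 2 \cdot 2 \cdot 4 = 16$ for every
$\ell$.

\begin{lem} \label{Lem: Cusps}
The fibers of $\phi$ are integral curves of arithmetic genus $g = 4\ell^2+4$. The map $\phi$ has exactly
four critical points, and they lie over $\{0, p\}$. In suitable formal coordinates at each of them,
$\phi$ is given by $z = \alpha^2 + \beta^3$.
\end{lem}

\begin{proof}
The differential of $\phi$ vanishes at $(x_2, x_3)$ exactly when $x_2$ and $x_3$ are both ramification
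points. There are four such pairs, and their images lie in the subgroup $\{0,p\}$. Near such a pair, use
translates of the formal logarithm as coordinates on $E$, so that the group law becomes addition. We can
then choose coordinates $\alpha$ on $C_2$ and $\beta$ on $C_3$ in which $\ell\pi_2$ and $\pi_3$ are
$\alpha^2$ and $\beta^3$.

The fiber over $y \in E(k)$ is the pullback of $\pi_3$ along the map $y - \ell\pi_2: C_2 \to E$, which
has degree $2\ell^2$. If $y \notin \{0,p\}$, this map is unramified over $0$ and $p$. The fiber is then a
triple cover of $C_2$, totally ramified at $4\ell^2$ points and unramified elsewhere. So it is connected,
and $2g-2 = 6 + 8\ell^2$. By Stein factorization every fiber is connected. The only singularities of the
fibers are cusps, which are reduced and unibranch, so every fiber is integral.
\end{proof}

\subsection{Stable Reduction}

\begin{proof}[Proof of Theorem~\ref{Thm: Jacobian}]
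Let $W' = W \times_E Y$, and let $C$ be its generic fiber over $Y$. The dualizing sheaf commutes with
base change, so $\omega_{W'/Y}^2 = 6 \cdot 16 = 96$. By Lemma~\ref{Lem: Cusps}, the map $W' \to Y$ is
smooth outside four points. At each of them $W'$ has the formal equation
\[
	\alpha^2 + \beta^3 = \gamma^6,
\]
where $\gamma$ is a coordinate on $Y$.

This is the familiar stable reduction of a cusp \cite[\S3.C]{HM}. The blow-up with weights $(3,2,1)$
resolves the singularity. The exceptional curve is the smooth genus one curve
$\alpha^2 + \beta^3 = \gamma^6$ in $\PP(3,2,1)$. It has self-intersection $-1$ and discrepancy $-1$. It
appears with multiplicity one in the fiber, and it meets the normalized cuspidal branch transversally in
one point.

Let $X \to Y$ be the result of the four blow-ups. Each singular fiber consists of a smooth curve of genus
at least $g - 4 \geq 4$ with elliptic tails attached. So $X$ is the minimal regular model of $C$, its
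fibers are stable, and their dual graphs are trees. It follows that $\Jac(C)$ has good reduction
everywhere. The curve $C$ is non-constant because its stable model has a singular fiber. Moreover,
\[
	\omega_{X/Y}^2 = 96 - 4 = 92.
\]
Theorem~\ref{Thm: Zhang} gives $a'(\xi) \leq 46/(g-1)$.

For the lower bound, let $C$ be any non-constant curve whose Jacobian has good reduction everywhere. Then
$C$ is semistable \cite[Thm.~2.4]{DM} and $\delta_0 = 0$. If there is no singular fiber, then
\eqref{Eqn: Parsin} applies. Otherwise some $\delta_i$ with $i > 0$ is nonzero, and \eqref{Eqn: Cinkir}
gives
\[
	m(C) \geq \frac{g-1}{g(2g+1)} \geq \frac{1}{5g}. \qedhere
\]
\end{proof}


\end{document}
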